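\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rB}{\mathsf{B}}
\newcommand{\cS}{\mathcal{S}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{The Optimal Lie Axiom for Higher Algebroids\\ and a Characterization of Almost-Lie Prolongations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

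\begin{abstract}
A higher algebroid of order $k$ is Lie when its algebroid lifts satisfy $k+1$ anchor relations and about $k^2/4$ bracket relations. For every Lie algebroid of rank at least two and every $k\geq2$ we find all sets of these relations which imply the remaining ones. There are four cases, ranging from one bracket relation to all of them. Without assuming the Jacobi identity, we also characterize prolongations by a single curvature identity and classify strong almost-Lie higher algebroids of every order.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our aim is to bring to a sharp form two results of J\'o\'zwikowski and Rotkiewicz \cite{JR} on \emph{higher algebroids} (HAs): the characterization of the Lie axiom, and the theorem on prolongations. Both are approached by studying the ways in which the Lie axiom can fail.

\medskip
{\bf Two questions.} A HA of order $k$ is an $\N$-graded manifold $E$ together with a vector bundle comorphism. Its reduction to order one is an algebroid $A$, and each section $s$ of $A$ lifts to vector fields $X_0(s),\dots,X_k(s)$ on $E$. According to \cite[Proposition~4.9]{JR}, the HA is Lie if and only if it is almost-Lie (AL), which amounts to $k+1$ \emph{anchor relations}, and the \emph{bracket relations}
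\[
[X_\alpha(s),X_\beta(u)]=X_{\alpha+\beta}([s,u])
\]
hold for all $\alpha,\beta$. In order one, the relation with $\alpha=\beta=0$ is enough, as Grabowski and Urba\'nski observed \cite{GU}. Which relations are needed in higher orders?

The main examples of HAs are the prolongations $A^{[k]}$ of AL algebroids. They are strong and AL, and they are Lie when $A$ is \cite[Proposition~4.13]{JR}. What distinguishes them among strong AL higher algebroids, and what do the others look like?

\medskip
{\bf The optimal Lie axiom.} Theorem~\ref{thm:main} answers the first question. For a given Lie algebroid $A$ of rank at least two, and any $k\geq 2$, it lists \emph{all} sets of relations which force a HA over $A$ to be Lie. The AL axiom is not assumed. Let $U$ be the interior of the zero set of the anchor of $A$, so that the fibres over $U$ are Lie algebras $\g_x$. The smallest sufficient sets have the following sizes.
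\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
type & largest generic $\dim\g_x/[\g_x,\g_x]$ & anchor relations & bracket relations\\ \hline
I & ($U$ is empty) & $1$ & $1$\\
II & $0$ & $2$ & $k+1$\\
III & $1$ & $\max(2,k-1)$ & $\lfloor (k+2)^2/4\rfloor-\lfloor k/2\rfloor+1$\\
IV & $\geq2$ & $\max(2,k-1)$ & $\lfloor (k+2)^2/4\rfloor$ (all)\\ \hline
\end{tabular}
\end{center}
(Over a point the anchor relations are void.) In particular, the bracket relation with $\alpha=\beta=0$ suffices for AL higher algebroids exactly when the anchor of $A$ is non-zero on a dense set.

\medskip
{\bf Prolongations.} In an AL higher algebroid the failure of the bracket relations is a tensor, the \emph{curvature}. We show that a morphism $A^{[k]}\to E$ inducing $\id_A$ exists if and only if the radial part of the curvature vanishes (Theorem~\ref{thm:radial}). For strong HAs this radial part is a complete invariant, and we determine its range (Theorem~\ref{thm:strong}). This answers the second question. The Jacobi identity plays no role here.

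\medskip
{\bf Earlier work.} Prolongations go back to Saunders \cite{Sau}, and their comorphisms were constructed in \cite{JR15}. The work closest to ours is that of Rotkiewicz \cite{Rot}. He expressed the AL and Lie axioms through lifts, described skew, AL and Lie HAs of order two by structure maps, and related the Lie ones to representations up to homotopy. In every order he constructed a graded map $\Theta^k\colon A^{[k]}\to E$. He conjectured that it is a morphism whenever $E$ is Lie, and proved this for $k=2$. The conjecture is the case of zero curvature in Theorem~\ref{thm:radial}.

We borrow two ideas from other areas. Section~\ref{sec:prol} adapts the classical radial (Fock--Schwinger) gauge, in which a connection is recovered from its curvature contracted with the Euler field. The treatment of type~II rests on the cocycle equation for current algebras $\g\otimes t\R[t]$. This equation and its link with defining relations are well studied, see \cite{GL,Zus}. We prove directly what we need.

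\medskip
{\bf Organization of the paper.} Section~\ref{sec:rec} fixes the notation. Section~\ref{sec:lie} contains the main theorem and the examples showing that it is sharp. Prolongations and strong HAs are the subject of Section~\ref{sec:prol}, and Section~\ref{sec:final} comments on the scope of the results. Two technical lemmas are proved in Appendix~\ref{sec:app}.

\section{Recollection of higher algebroids}\label{sec:rec}

{\bf Definitions.} We follow \cite{JR}. An $\N$-graded manifold $E\to M$ of order $k$ has fibre coordinates with weights in $\{1,\dots,k\}$; not every weight has to occur. We write $h_\lambda$ for its homotheties, $\Delta$ for its weight vector field, and $E^1$ for its reduction to order one. The symbol $\R^m[w]$ means $\R^m$ with coordinates of weight $w$. Jets of curves are written as power series in $\eps$ modulo $\eps^{k+1}$. On them, $h_\lambda$ substitutes $\lambda\eps$ for $\eps$, and a prime denotes $\mathrm d/\mathrm d\eps$.

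A \emph{skew algebroid} is a vector bundle $A\to M$ with an anchor $\rho\colon A\to\T M$ and a skew-symmetric bracket on $\Sec(A)$ obeying the Leibniz rule. It is \emph{AL} if $\rho$ preserves brackets, and \emph{Lie} if moreover the Jacobi identity holds.

\begin{df}[higher algebroid]
A \emph{HA of order $k$ over} a skew algebroid $A$ consists of an $\N$-graded manifold $E$ of order $k$ with $E^1=A$, a graded map $\rho^k\colon E\to\T^kM$, and a smooth family of linear maps
\[
\kappa_e\colon(\T^kA)_{\rho^k(e)}\longrightarrow\T_eE,\qquad e\in E.
\]
This family must commute with the homotheties and reduce in order one to the comorphism of $A$. The HA is \emph{strong} if, for $e$ in the zero section, $\kappa_e$ maps $\{b: b(0)=0\}$ isomorphically onto the vertical space at $e$. A \emph{morphism over $A$} is a graded map $\Phi\colon E\to\tilde E$ which induces $\id_A$ and satisfies $\tilde\rho^k\circ\Phi=\rho^k$ and $\T\Phi\circ\kappa_e=\tilde\kappa_{\Phi(e)}$.
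\end{df}
These are the skew HAs of \cite[Definition~4.1]{JR}.

\medskip
{\bf Lifts and relations.} For $f\in C^\infty(M)$, $s\in\Sec(A)$ and $\gamma=\rho^k(e)$ put
\[
f(\gamma(\eps))=\sum_{j=0}^kf_j(e)\eps^j,\qquad X_\alpha(s)_e=\kappa_e\big(\eps^\alpha s(\gamma(\eps))\big).
\]
We set $f_j=0$ for $j<0$ and $X_\alpha=0$ for $\alpha>k$. In the notation of \cite{JR}, $X_\alpha(s)=\frac{k!}{(k-\alpha)!}s^{[k-\alpha]}$. The vector field $X_\alpha(s)$ has weight $-\alpha$, the fields $X_0(s)$ and $X_1(s)$ project to the complete and the vertical lift of $s$ on $A$, and
\begin{equation}\label{eq:leib}
X_\alpha(fs)=\sum_jf_jX_{\alpha+j}(s).
\end{equation}
Conversely, let $E$ and $\rho^k$ be given, with reductions $A$ and $\rho$. Any $\R$-linear maps $X_\alpha$ with these three properties define a HA. Indeed, for a local frame $(s_i)$ of $A$ the elements $\eps^\alpha s_i$ form a frame of $\T^kA\to\T^kM$. This defines $\kappa$, and by \eqref{eq:leib} the choice of the frame does not matter.

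The \emph{anchor relations} and the \emph{bracket relations} are
\begin{align*}
\rA_\alpha:&\quad X_\alpha(s)f_j=(\rho(s)f)_{j-\alpha}\quad\text{for all }s,f,j, &&0\leq\alpha\leq k,\\
\rB_{\alpha\beta}:&\quad[X_\alpha(s),X_\beta(u)]=X_{\alpha+\beta}([s,u])\quad\text{for all }s,u, &&\alpha,\beta\geq0,\ \ \alpha+\beta\leq k.
\end{align*}
We identify $\rB_{\alpha\beta}$ with $\rB_{\beta\alpha}$. For $\alpha+\beta>k$ the bracket relation holds automatically, since there are no non-zero vector fields of weight less than $-k$. By \cite[Proposition~4.9]{JR} and its proof, \emph{a HA is AL if and only if all anchor relations hold, and it is Lie if and only if all anchor and bracket relations hold.}

Introduce the defects
\[
D^j_\alpha(s)f=X_\alpha(s)f_j-(\rho(s)f)_{j-\alpha},\qquad
R_{\alpha\beta}(s,u)=[X_\alpha(s),X_\beta(u)]-X_{\alpha+\beta}([s,u]).
\]
At each point $e$, the operator $D_\alpha(s)=\sum_j\eps^jD^j_\alpha(s)$ is a derivation along $f\mapsto f(\gamma(\eps))$. So it vanishes at $e$ once it kills a system of coordinates on $M$. If $A$ is AL, then $D^0_\alpha=D^1_\alpha=0$. From \eqref{eq:leib} and $[fs,u]=f[s,u]-(\rho(u)f)s$ we get
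\begin{align}
D_\alpha(fs)&=\sum_jf_jD_{\alpha+j}(s),\label{eq:D}\\
R_{\alpha\beta}(fs,u)&=\sum_jf_jR_{\alpha+j,\beta}(s,u)-\sum_j\big(D^j_\beta(u)f\big)X_{\alpha+j}(s).\label{eq:R}
\end{align}
We shall also use the following implication for real numbers $a_0,\dots,a_k$. It is obtained by taking $\alpha=k,k-1,\dots,0$ in turn:
\begin{equation}\label{eq:tri}
X_k(s)_e\neq0\ \text{ and }\ \sum_ja_jX_{\alpha+j}(s)_e=0\text{ for all }\alpha\quad\Longrightarrow\quad a_0=\dots=a_k=0.
\end{equation}

{\bf Prolongations.} Let $A$ be AL. Choose local coordinates $x$ on $M$ and a frame of $A$, and let $c_x$ be the bilinear map given by the structure functions of the frame. A point of $A^{[k]}\subset\T^{k-1}A$ is described by a pair
\[
a=\big(x(\eps)\bmod\eps^{k+1},\ y(\eps)=y_0+\dots+y_{k-1}\eps^{k-1}\big),\qquad x'=\rho(x)y\bmod\eps^k.
\]
Free coordinates are $x(0)$ and the $y_j$, where $y_j$ has weight $j+1$. The anchor is $\rho^{[k]}(a)=x(\eps)$, and $\kappa^{[k]}_a(b)$ is the tangent vector
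\begin{equation}\label{eq:prol}
\delta x=\rho(x)b,\qquad\delta y=b'+c_x(y,b).
\end{equation}
By \cite[Proposition~4.13]{JR}, \emph{$A^{[k]}$ is a strong AL higher algebroid, and it is Lie if $A$ is Lie.}

\section{The optimal form of the Lie axiom}\label{sec:lie}

In this section $k\geq2$ and $A$ is a Lie algebroid. Note that $\rB_{00}$, projected to order one, already forces a skew algebroid to be Lie \cite{GU}.

\begin{df}[sufficient set]
A set $\cS$ of anchor and bracket relations is \emph{sufficient for $A$} if every HA of order $k$ over $A$ which satisfies the relations in $\cS$ is Lie.
\end{df}

Let $M_\rho=\{x:\rho_x\neq0\}$ and $U=M\setminus\overline{M_\rho}$. For $x\in U$ the fibre $A_x$ is a Lie algebra $\g_x$, and we put $\ab(x)=\dim\g_x/[\g_x,\g_x]$. This is the corank of a bundle map, so the set $U'$ of points near which it is constant is open and dense in $U$. We say that $A$ has \emph{type I} if $U=\emptyset$. Otherwise $A$ has \emph{type II}, \emph{III} or \emph{IV} according as the maximum of $\ab$ on $U'$ is $0$, $1$ or at least $2$.

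\begin{thm}[all sufficient sets of relations]\label{thm:main}
Let $A\to M$ be a Lie algebroid with $\rank A\geq2$ and $\dim M\geq1$, and let $k\geq2$. A set of relations is sufficient for $A$ if and only if it contains one of the systems listed below for the type of $A$.
\begin{description}
\item[Type I.] $\{\rA_0,\rB_{00}\}$, or $\{\rA_\alpha,\rB_{00},\rB_{01}\}$ with any $\alpha$. For $k=2$ also $\{\rA_1,\rB_{00}\}$ and, provided that $\rank\rho\geq2$ on a dense set, $\{\rA_2,\rB_{00},\rB_{11}\}$.
\item[Type II.] $\rA_0$, $\rA_1$, $\rB_{00}$, $\rB_{01}$ and, for each $n=2,\dots,k$, any one relation $\rB_{\alpha,n-\alpha}$ with $0<\alpha<n$.
\item[Type III.] All $\rA_\alpha$ with $\alpha\leq\max(1,k-2)$, and all bracket relations except the $\rB_{\alpha\alpha}$ with $\alpha\geq2$.
\item[Type IV.] All $\rA_\alpha$ with $\alpha\leq\max(1,k-2)$, and all bracket relations.
\end{description}
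If $M$ is a point, the same holds with the anchor relations erased.
\end{thm}

For instance, semisimple Lie algebras have type II, the algebras $\mathfrak{gl}_n$ with $n\geq2$ have type III, and nilpotent Lie algebras of dimension at least two have type IV.

\subsection{Sufficiency}

The relations are local over $M$. They propagate for different reasons over $M_\rho$ and over $U'$.

\begin{lem}[non-zero anchor]\label{lem:anch}
The following implications hold over $M_\rho$.
\begin{enumerate}[(i)]
\item $\rA_\alpha$ implies $\rA_\beta$ for all $\beta\geq\alpha$.
\item If all anchor relations hold, then $\rB_{\alpha\beta}$ implies $\rB_{\alpha'\beta'}$ for all $\alpha'\geq\alpha$, $\beta'\geq\beta$.
\item $\rA_k$, $\rB_{00}$ and $\rB_{01}$ together imply $\rA_0$.
\item Let $k=2$ and assume $\rA_2$ and $\rB_{00}$. Then $\rA_1$ implies $\rA_0$, and $\rB_{11}$ implies $\rA_1$ wherever $\rank\rho\geq2$.
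\end{enumerate}
\end{lem}

\begin{lem}[zero anchor]\label{lem:zero}
The following implications hold over an open set $V\subset U'$ on which $\ab$ is constant.
\begin{enumerate}[(i)]
\item If $\ab=0$, then any system listed for type II implies all relations.
\item The $\rA_\alpha$ with $\alpha\leq\max(1,k-2)$ and the $\rB_{\alpha\beta}$ with $\alpha\neq\beta$ imply all anchor relations.
\item If $\ab=1$, then the anchor relations, $\rB_{11}$ and the $\rB_{\alpha\beta}$ with $\alpha\neq\beta$ imply $\rB_{\alpha\alpha}$ for all $\alpha\geq2$.
\end{enumerate}
\end{lem}
Both lemmas are proved in Appendix~\ref{sec:app}.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:anch} and continuity, each listed system implies $\rA_0$ and $\rB_{00}$ over $M_\rho$, and hence all relations there. This settles type~I.

Over $U'$ we use Lemma~\ref{lem:zero}. Part (i) covers type II, and part (ii) covers type IV. The system of type III contains a system of type II, so for type III we apply (i) where $\ab=0$, and (ii) and (iii) where $\ab=1$. Since $M_\rho\cup U'$ is dense in $M$, all relations hold everywhere.
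\end{proof}

\subsection{Examples -- necessity}

We now construct HAs over $A$, defined over the whole of $M$, in which only prescribed relations fail. Objects with compact support in $U$ are extended by zero.

\medskip
{\bf Basic models.} For $1\leq n\leq k$ let
\[
E_n=A^{[n]}\times_{\T^nM}\T^kM,
\]
with the second projection as the anchor. We let $X_\alpha(s)$ be the lift of $s$ on the first factor and the lift of $\rho(s)$ on the second. As $A^{[n]}$ and $\T^kM$ are Lie HAs, these fields are tangent to the fibre product and satisfy all relations. Thus $E_n$ is a Lie HA of order $k$ over $A$, and $E_k=A^{[k]}$.

Over $U$ we have $f_1=\dots=f_n=0$ on $E_n$, the lifts kill every $f_j$, and $X_\alpha=0$ for $\alpha>n$. The coordinates $y_0,\dots,y_{n-1}$ are then well-defined elements of $\g_x$. With $y_i=0$ for $i<0$, formula \eqref{eq:prol} reads
\begin{equation}\label{eq:U}
X_\alpha(s)y_j=\alpha\,\delta_{\alpha,j+1}\,s+[y_{j-\alpha},s].
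\end{equation}

{\bf Adding a coordinate.} Let $z$ be the coordinate on $\R[m]$, where $2\leq m\leq k$. Extend the lifts to $A^{[k]}\times\R[m]$ by $X_\alpha(s)z=\theta_\alpha(s)$. Here $\theta_\alpha(s)$ is a function of weight $m-\alpha$ on $A^{[k]}$, depending $C^\infty(M)$-linearly on $s$. Rule \eqref{eq:leib} holds if the $\theta_\alpha$ with $\alpha\geq1$ are supported over $U$. The resulting HA is AL, and
\begin{equation}\label{eq:theta}
R_{\alpha\beta}(s,u)=\big(X_\alpha(s)\theta_\beta(u)-X_\beta(u)\theta_\alpha(s)-\theta_{\alpha+\beta}([s,u])\big)\partial_z.
\end{equation}
Below, lifts act by zero on added coordinates unless we say otherwise.

\begin{ex}[the relation $\rB_{00}$]\label{ex:00}
Choose $\xi_1,\xi_2\in\Sec(A^*)$ with $\xi_1\wedge\xi_2\neq0$, and two non-commuting $2\times2$ matrices $P_1,P_2$. On $A^{[k]}\times\R^2[2]$ put
\[
X_0(s)z=\lambda\big(\xi_1(s)P_1+\xi_2(s)P_2\big)z.
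\]
The added term commutes with all $X_\beta(u)$, $\beta\geq1$, so only $\rB_{00}$ can fail. The coefficient of $\lambda^2$ in $R_{00}(s,u)z$ is $-(\xi_1\wedge\xi_2)(s,u)[P_1,P_2]z$. Hence $\rB_{00}$ does fail for some $\lambda\in\R$.
\end{ex}

\begin{ex}[non-zero anchor]\label{ex:I}
Assume $M_\rho\neq\emptyset$.

(a) Take $E=A$ with its complete and vertical lifts, and $X_\alpha=0$ for $\alpha\geq2$. Let $\rho^k(y)$ be the $k$-jet of the geodesic with initial velocity $\rho(y)$, for some Riemannian metric. All bracket relations hold. The HA is not Lie, since $X_k=0$ contradicts $\rA_k$.

(b) Let $q$ be a function of weight $k-1$ on a Lie HA. Replace its anchor $\gamma(\eps)$ by $\gamma(\eps+q\eps^k)$, so that $f_k$ becomes $f_k+qf_1$, and replace $X_1$ by $X_1-qX_k$. The two changes cancel in \eqref{eq:leib}, so we obtain a HA. Its defects are $D_\alpha^j=0$ for $j<k$ and, in terms of the old lifts,
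\begin{gather*}
D^k_\alpha(s)f=(X_\alpha(s)q)f_1,\\
R_{\alpha\beta}(s,u)=\delta_{\alpha1}(X_\beta(u)q)X_k(s)-\delta_{\beta1}(X_\alpha(s)q)X_k(u).
\end{gather*}

For $k\geq3$ start from $A^{[k]}\times\R[k-1]$ and take $q=\psi z$, where $\psi\in C^\infty(M)$ and $\rho(s)\psi\neq0$ for some $s$. Then exactly $\rA_0$ and $\rB_{01}$ fail.

For $k=2$ start from $E_1$ and take $q=\xi(\rho(y_0))\not\equiv0$, where $\xi$ is a one-form on $M$. Then $\rA_2$, $\rB_{00}$ and $\rB_{02}$ hold, while $\rA_1$ fails. On $E_1$ the field $X_2(s)$ depends only on $\rho(s)$, and does so tensorially. Hence $\rB_{11}$ holds as well if $\xi$ is supported in an open set on which $\rank\rho=1$.
\end{ex}

\begin{ex}[bracket relations and characters]\label{ex:char}
Suppose that $\ab$ is constant and positive on a non-empty open set $V\subset U'$. Choose a non-zero $\chi\in\Sec(A^*)$, compactly supported in $V$, which annihilates every $[\g_x,\g_x]$. By \eqref{eq:U} the functions $p_\alpha=\chi(y_{\alpha-1})/\alpha$, of weight $\alpha\geq1$, satisfy
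\[
X_\beta(s)p_\alpha=\delta_{\alpha\beta}\chi(s).
\]
We add a coordinate of weight $m$ with a single non-zero $\theta$. In each row of the following table, \eqref{eq:theta} shows that exactly one relation fails.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|l|}\hline
failing relation & $m$ & non-zero $\theta$ & defect applied to $z$\\ \hline
$\rB_{\alpha\beta}$, $\alpha<\beta$, $\alpha+\beta\geq2$ & $\alpha+\beta$ & $\theta_\alpha(s)=\chi(s)p_\beta$ & $-\chi(s)\chi(u)$\\
$\rB_{01}$ & $2$ & $\theta_0(s)=\chi(s)p_1^2$ & $-2\chi(s)\chi(u)p_1$\\
$\rB_{\alpha\alpha}$, $\alpha\geq1$ & $2\alpha$ & $\theta_\alpha(s)=\tilde\chi(s)p_\alpha$ & $(\chi\wedge\tilde\chi)(s,u)$\\ \hline
\end{tabular}
\end{center}
The last row requires $\ab\geq2$ on $V$. There $\tilde\chi$ is a second section like $\chi$, with $\chi\wedge\tilde\chi\neq0$.
\end{ex}

\begin{ex}[bracket relations and non-abelian fibres]\label{ex:nonab}
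Suppose that $\g_x$ is non-abelian for some $x\in U$.

(a) Let $2\leq n\leq k$, and let $\psi$ have compact support in $U$, with $\psi(x)\neq0$. On $E_n$ replace $X_n$ by $(1+\psi)X_n$. Rule \eqref{eq:leib} survives because $f_1=\dots=f_n=0$ and $X_\alpha=0$ for $\alpha>n$ over $U$. The lifts kill $\psi$, so the anchor relations and all $\rB_{\beta n}$ survive too. The relations which fail are exactly the $\rB_{\alpha,n-\alpha}$ with $0<\alpha<n$; their defect is $-\psi X_n([s,u])$.

(b) Let $\ell\in\Sec(A^*)$ have compact support in $U$ and not annihilate $[\g_x,\g_x]$. Add a coordinate of weight $2$ with
\[
\theta_0(s)=X_0(s)\big(\ell(y_0)^2\big)=2\ell(y_0)\ell([y_0,s]).
\]
In \eqref{eq:theta} we get $R_{00}=0$ from $\rB_{00}$ on $A^{[k]}$, and $R_{0\beta}=0$ for $\beta\geq2$ because $\theta_0$ depends on the fibre only through $y_0$. Exactly $\rB_{01}$ fails.
\end{ex}

\begin{ex}[anchor relations over $U$]\label{ex:A}
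Let $H$ be a function of weight $k$ on a Lie HA, supported over a compact subset of $U$, such that $HX_k(s)=0$ for all $s$. Let $Z$ be a vector field on $M$. Keep the lifts, and change the anchor by replacing $f_k$ with $f_k+H\,Z(f)$. Then \eqref{eq:leib} and all bracket relations still hold. The only defect is
\[
D^k_\alpha(s)f=(X_\alpha(s)H)\,Z(f).
\]
So, if $\dim M\geq1$, we can violate $\rA_\alpha$ alone as soon as we find such an $H$ with $X_\alpha H\neq0$ and $X_\beta H=0$ for $\beta\neq\alpha$.

(a) In the situation of Example~\ref{ex:char} this is possible for every $\alpha\leq\max(1,k-2)$.
\begin{itemize}
\item For $\alpha=0$ take $E_1\times\R[k]$ with $X_0(s)z=\chi(s)z$, which is a Lie HA. Put $H=\psi z$, where $\psi$ has compact support in $U$ and $\psi\chi\neq0$.
\item For $\alpha=1$ take $E_1$ and $H=p_1^k$.
\item For $2\leq\alpha\leq k-2$ take $E_\alpha\times\R[k-\alpha]$ and $H=p_\alpha z$.
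\end{itemize}
In all three cases $X_k=0$ over $U$.

(b) Let $A$ have type II. Choose $\zeta\in C^\infty(M)$ equal to $1$ outside a compact subset of $U$, and equal to $0$ on a non-empty open set $V$. For $2\leq n\leq k$, let $E_n^\zeta$ be $E_n$ with the components $X_\alpha(s)y_{n-1}$, $\alpha\geq1$, in \eqref{eq:U} multiplied by $\zeta$. Rule \eqref{eq:leib} and the anchor relations are unaffected. At points of $U$ where $\zeta\neq0$, the modification is the change of variable $y_{n-1}\mapsto\zeta y_{n-1}$. The bracket relations over $x\in U$ are polynomial in the number $\zeta(x)$, so they hold for $\zeta(x)=0$ as well. Thus $E_n^\zeta$ is Lie. Over $V$ it satisfies
\[
X_\alpha=0\ \ (\alpha\geq n),\qquad X_\alpha(s)y_{n-1}=0\ \ (\alpha\geq1),\qquad X_0(s)y_{n-1}=[y_{n-1},s].
\]

Let $\ell\in\Sec(A^*)$ and $\psi\in C^\infty(M)$ be non-zero and compactly supported in $V$. Let $K$ be the Killing form of the fibres. It is invariant, and it is non-zero on $U'$ by Cartan's criterion, since a non-zero perfect Lie algebra is not solvable. To violate only $\rA_0$, take $H=\ell(y_{k-1})$ on $E_k^\zeta$. To violate only $\rA_1$, take $H=\psi K(y_0,y_{k-2})$, on $E^\zeta_{k-1}$ if $k\geq3$ and on $E_1$ if $k=2$.
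\end{ex}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
A sufficient set $\cS$ must contain a failing relation of every non-Lie HA over $A$. By Example~\ref{ex:00} it contains $\rB_{00}$.

\emph{Type I.} By Example~\ref{ex:I}(a), $\cS$ contains an anchor relation. For $k\geq3$ it contains $\rA_0$ or $\rB_{01}$, by Example~\ref{ex:I}(b). Let $k=2$ and suppose that $\cS$ contains none of $\rA_0,\rA_1,\rB_{01}$. Then $\rA_2\in\cS$. The same example shows that $\rB_{11}\in\cS$ and that $\rank\rho=1$ on no non-empty open set. Since $M_\rho$ is dense, $\rank\rho\geq2$ on a dense set.

\emph{Type II.} Apply Examples~\ref{ex:nonab} and~\ref{ex:A}(b).

\emph{Type III.} Apply the first two rows of Example~\ref{ex:char}, and Example~\ref{ex:A}(a). A fibre with $\ab=1$ is non-abelian, as $\rank A\geq2$. So $\rB_{11}\in\cS$ by Example~\ref{ex:nonab}(a) with $n=2$.

\emph{Type IV.} Apply all rows of Example~\ref{ex:char}, and Example~\ref{ex:A}(a).
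\end{proof}

\section{Prolongations among almost-Lie higher algebroids}\label{sec:prol}

Now $A$ is only assumed to be AL, and $E$ is an AL higher algebroid of order $k$ over $A$.

\medskip
{\bf The curvature.} The last sum in \eqref{eq:R} vanishes. Therefore there are well-defined skew-symmetric bilinear maps
\[
R_e\colon(\T^kA)_{\rho^k(e)}\times(\T^kA)_{\rho^k(e)}\to\T_eE,\qquad R_e(\eps^\alpha s,\eps^\beta u)=R_{\alpha\beta}(s,u)_e.
\]
We call $R$ the \emph{curvature} of $E$. It vanishes if and only if $E$ is Lie.

For $a=(x,y)\in A^{[k]}$ put $\nu(a)=\eps y(\eps)$. This is an element of $(\T^kA)_{\rho^{[k]}(a)}$ which does not depend on the frame. The weight vector field of $A^{[k]}$ is $\delta x=\eps x'$, $\delta y=(\eps y)'$. Since $c_x(y,\eps y)=0$, formula \eqref{eq:prol} gives
\begin{equation}\label{eq:euler}
\kappa_a^{[k]}(\nu(a))=\Delta_a.
\end{equation}

\begin{lem}[the canonical map]\label{lem:theta}
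For each $a\in A^{[k]}$ there is exactly one point $e=\Theta(a)$ of $E$ such that
\begin{equation}\label{eq:radial}
\rho^k(e)=\rho^{[k]}(a)\qquad\text{and}\qquad\kappa_e(\nu(a))=\Delta_e.
\end{equation}
The map $\Theta$ is graded and induces $\id_A$. It is an isomorphism of $\N$-graded manifolds if and only if $E$ is strong.
\end{lem}

This is Rotkiewicz's map $\Theta^k$ \cite{Rot}. He obtains it by linearising $\kappa$ and using the embedding of $E$ in its linearisation, which is induced by $\Delta$ \cite{BGR}. We give a direct construction.

\begin{proof}
Fix a local frame $(s_i)$. For $e$ in the fibre over $x(0)$ consider the equation
\[
\Delta_e=\sum_{\alpha\geq1}\sum_iy^i_{\alpha-1}X_\alpha(s_i)_e.
\]
Both sides kill functions on $M$. For a coordinate $z$ of weight $w\geq1$ the equation says
\begin{equation}\label{eq:rec}
wz=\sum_{\alpha=1}^w\sum_iy^i_{\alpha-1}X_\alpha(s_i)z.
\end{equation}
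The right-hand side involves only coordinates of $E$ of weight less than $w$. So there is a unique solution, and $z$ is a polynomial of weight $w$ in the $y_j$. In weight one the solution is $y_0$.

Let $\gamma=\rho^k(e)$ for this solution. Apply the equation to the functions $f_j$ and use the anchor relations. We get $\eps\gamma'=\rho(\gamma)\eps y$ modulo $\eps^{k+1}$, with $\gamma(0)=x(0)$. Hence $\gamma=x(\eps)$. Thus our equation is equivalent to \eqref{eq:radial}, and the local solutions glue.

By \eqref{eq:rec}, the dependence of the coordinates $z^\mu$ of weight $w$ on $y_{w-1}$ is given by the matrix $\frac1w\big(X_w(s_i)z^\mu\big)$. So $\Theta$ is invertible if and only if these matrices are invertible for $w=1,\dots,k$, which means that $E$ is strong.
\end{proof}

\begin{df}[radial flatness]
We call $E$ \emph{radially flat} if $R_{\Theta(a)}(\nu(a),\cdot)=0$ for all $a\in A^{[k]}$.
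\end{df}

\begin{thm}[morphisms from the prolongation]\label{thm:radial}
Let $E$ be an AL higher algebroid over $A$. A morphism $A^{[k]}\to E$ over $A$ exists if and only if $E$ is radially flat. It is then unique and equal to $\Theta$.
\end{thm}

\begin{proof}
A morphism preserves anchors and weight vector fields. By \eqref{eq:euler} it satisfies \eqref{eq:radial}, so it equals $\Theta$. It remains to decide when $\Theta$ is a morphism.

We use multi-indices $I=(\alpha,i)$, $J=(\beta,j)$ and sum over repeated ones. Put $s_I=\eps^\alpha s_i$ and $X_I=X_\alpha(s_i)$, and let $Y_I$ be the corresponding lifts on $A^{[k]}$. Write $\eps^{\alpha+\beta}[s_i,s_j]=c^L_{IJ}s_L$, with functions $c^L_{IJ}$ on $\T^kM$. Their pull-backs to $E$ and to $A^{[k]}$ correspond under $\Theta$, and
\[
R_{IJ}:=R(s_I,s_J)=[X_I,X_J]-c^L_{IJ}X_L.
\]
Write $\nu=\nu^Is_I$; only indices with $\alpha\geq1$ occur. Multiplying the second equation of \eqref{eq:prol} by $\eps$, we obtain
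\begin{equation}\label{eq:Ynu}
Y_J\nu^L=\beta\delta^L_J+\nu^Ic^L_{IJ}.
\end{equation}

For a function $\varphi$ on $E$ put $N_J\varphi=\Theta^*(X_J\varphi)-Y_J(\Theta^*\varphi)$. Then $\Theta$ is a morphism if and only if all $N_J$ vanish. If $\varphi$ has weight $w$, then \eqref{eq:radial} gives
\begin{equation}\label{eq:w}
\nu^I\Theta^*(X_I\varphi)=w\,\Theta^*\varphi.
\end{equation}
Apply $Y_J$ to this identity and use \eqref{eq:Ynu}:
\[
\beta\,\Theta^*(X_J\varphi)+\nu^Ic^L_{IJ}\Theta^*(X_L\varphi)+\nu^I\Theta^*(X_JX_I\varphi)-\nu^IN_J(X_I\varphi)=w\,\Theta^*(X_J\varphi)-wN_J\varphi.
\]
On the other hand, \eqref{eq:w} for the function $X_J\varphi$ reads $\nu^I\Theta^*(X_IX_J\varphi)=(w-\beta)\Theta^*(X_J\varphi)$. Combining the two, we find
\begin{equation}\label{eq:key}
\nu^I\Theta^*(R_{IJ}\varphi)=wN_J\varphi-\nu^IN_J(X_I\varphi).
\end{equation}

If all $N_J$ vanish, then \eqref{eq:key} shows that $E$ is radially flat. Conversely, suppose that the left-hand side always vanishes. We have $N_J\varphi=0$ for $w=0$, since $X_J$ and $Y_J$ act in the same way on $C^\infty(M)$. The functions $X_I\varphi$ occurring in \eqref{eq:key} have weight less than $w$. Induction on $w$ gives $N_J=0$.
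\end{proof}

Thus $\Theta$ is a morphism for every Lie HA, as conjectured in \cite{Rot}. Taking $E=A^{[k]}$, we also see that prolongations are radially flat even when the Jacobi identity fails.

\medskip
{\bf Strong higher algebroids.} Let $\mathcal W^k(A)$ be the vector space of smooth families of linear endomorphisms $\omega_a$ of $(\T^kA)_{\rho^{[k]}(a)}$, $a\in A^{[k]}$, such that
\begin{enumerate}[(W1)]
\item $\omega_{h_\lambda a}\circ h_\lambda=h_\lambda\circ\omega_a$;
\item $\rho(x(\eps))\,\omega_a(b)=0$ for all $b$;
\item $\omega_a(b)\equiv0\bmod\eps^2$ for all $b$;
\item $\omega_a(\nu(a))=0$.
\end{enumerate}
For such an $\omega$ define $\kappa^\omega_a(b)\in\T_aA^{[k]}$ by the following deformation of \eqref{eq:prol}:
\begin{equation}\label{eq:normal}
\delta x=\rho(x)b,\qquad\delta y=b'+c_x(y,b)+\eps^{-1}\omega_a(b).
\end{equation}

\begin{thm}[classification of strong AL higher algebroids]\label{thm:strong}
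Let $A$ be an AL algebroid. For each $\omega\in\mathcal W^k(A)$ the pair $(A^{[k]},\kappa^\omega)$ is a strong AL higher algebroid over $A$, and its curvature satisfies
\begin{equation}\label{eq:omega}
R_a(\nu(a),b)=\kappa^\omega_a(\omega_a(b)).
\end{equation}
Every strong AL higher algebroid of order $k$ over $A$ is isomorphic over $A$ to exactly one of these, by a unique isomorphism. It is Lie if and only if $A$ is Lie and $\omega=0$.
\end{thm}

\begin{proof}
Consider the AL structures $\kappa$ over $A$ on the manifold $A^{[k]}$ with anchor $\rho^{[k]}$. The anchor relations prescribe $\T\rho^{[k]}\circ\kappa$. So these structures are exactly the sums $\kappa^{[k]}+N$, where $N$ commutes with the homotheties, takes values in $\ker\T\rho^{[k]}$, and projects to zero in $\T A$.

A vector in $\ker\T_a\rho^{[k]}$ has $\delta x=0$, and $\delta y$ is an arbitrary element of the fibre of $\T^{k-1}A$ with $\rho(x)\delta y=0$ modulo $\eps^k$. Put $\omega_a(b)=\eps\,\delta y$ for the vector $N_a(b)$. The three conditions on $N$ become (W1)--(W3), and $\kappa$ is given by \eqref{eq:normal}. By \eqref{eq:euler} and Lemma~\ref{lem:theta}, condition (W4) says that the canonical map of $\kappa$ is the identity. In that case $\kappa$ is strong, by the same lemma.

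Isomorphisms over $A$ preserve \eqref{eq:radial}, so they intertwine canonical maps. If $E$ is strong, transport its structure to $A^{[k]}$ by $\Theta^{-1}$. The result has anchor $\rho^{[k]}$ and its canonical map is the identity, so it is some $\kappa^\omega$. Moreover, every isomorphism $(A^{[k]},\kappa^\omega)\to E$ over $A$ must equal $\Theta$. This proves both uniqueness claims.

For $\kappa^\omega$ the operators $N_J$ of the previous proof are the vector fields $N(s_J)$, and \eqref{eq:w} reads $\nu^IX_I\varphi=w\varphi$. Applying $N_J$, we see that the right-hand side of \eqref{eq:key} is $(N_J\nu^I)X_I\varphi$. Since $(N_J\nu^I)s_I=\omega(s_J)$, this is \eqref{eq:omega}.

If $\kappa^\omega$ is Lie, then so is $A$. Also, by Theorem~\ref{thm:radial}, the identity is a morphism from $\kappa^{[k]}$ to $\kappa^\omega$, so $\omega=0$. The converse is \cite[Proposition~4.13]{JR}.
\end{proof}

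\begin{cor}[recognizing prolongations]\label{cor:rec}
Let $k\geq2$.
\begin{enumerate}[(i)]
\item An AL higher algebroid is isomorphic to $A^{[k]}$ over $A$ if and only if it is strong and radially flat.
\item The prolongation of an AL algebroid $A$ is, up to isomorphism over $A$, the only strong AL higher algebroid of order $k$ over $A$ if and only if $\rho_x$ is injective for a dense set of points $x$.
\item A strong HA which satisfies all bracket relations is automatically AL, and it is the prolongation of a Lie algebroid.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:theta} and Theorem~\ref{thm:radial}.

(ii) Condition (W2) gives $\omega=0$ over the points where $\rho$ is injective. If these are dense, then $\mathcal W^k(A)=0$. Otherwise $\rho$ has constant rank and a non-trivial kernel on some open set, so there is a section $v\neq0$ with $\rho(v)=0$. For a suitable $\ell\in\Sec(A^*)$, the formula $\omega_a(b)=\eps^k\ell(b(0))\ell(y_0)^kv$ defines a non-zero element of $\mathcal W^k(A)$.

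(iii) By \eqref{eq:R}, $\sum_j(D^j_\beta(u)f)X_{\alpha+j}(s)=0$ for all $\alpha$. In a strong HA the field $X_k(s)$ is non-zero wherever $s$ is. So \eqref{eq:tri} gives $D_\beta=0$. The HA is therefore Lie, and (i) applies.
\end{proof}

\begin{ex}[the smallest case]
Let $A=\R$ over a point and $k=2$. Writing $b=b_0+b_1\eps+b_2\eps^2$, the strong AL higher algebroids over $A$ are
\[
\delta y_0=b_1,\qquad\delta y_1=2b_2+(\lambda y_0^2+\mu y_1)b_0,\qquad(\lambda,\mu)\in\R^2.
\]
They are pairwise non-isomorphic over $A$, and $\Theta$ is a morphism only for $\lambda=\mu=0$.
\end{ex}

\section{Final remarks}\label{sec:final}

{\bf Rank one.} Theorem~\ref{thm:main} excludes line bundles. For AL higher algebroids over a Lie algebroid of rank one, the same tools show which bracket relations are needed. If $s$ is a local generator, then $R(\eps^\alpha s,\eps^\alpha s)=0$, so the $\rB_{\alpha\beta}$ with $\alpha\neq\beta$ suffice. If $U\neq\emptyset$, each of them is needed, by Example~\ref{ex:char}. If $U=\emptyset$, either of $\rB_{00}$, $\rB_{01}$ suffices, by Lemma~\ref{lem:anch}(ii). One of the two is needed, as \eqref{eq:theta} with $\theta_0(s)=\ell(s)\ell(y_0)^2$ shows.

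\medskip
{\bf Higher algebroids which are not strong.} Theorems~\ref{thm:main} and~\ref{thm:radial} do not assume strongness, whereas Theorem~\ref{thm:strong} does. In general radial flatness controls the structure only along the image of $\Theta$. For example, the HA of Example~\ref{ex:00} contains $A^{[k]}$ as the locus $z=0$, so it is radially flat, and yet it is not Lie. We do not classify such HAs here.

\appendix
\section{Appendix -- proofs of the propagation lemmas}\label{sec:app}

{\bf Proof of Lemma~\ref{lem:anch}.} Call $e\in E$ \emph{regular} if $\gamma=\rho^k(e)$ has non-zero velocity. Regular points are dense over $M_\rho$, so it is enough to argue at such a point. Choose coordinates $(\tau,x^2,\dots,x^m)$ on $M$ in which $\gamma(\eps)=(\eps,0,\dots,0)$. Then $(\tau^i)_j(e)=\delta_{ij}$.

(i) Put $f=\tau^{\beta-\alpha}$ in \eqref{eq:D}.

(ii) Put $f=\tau^{\alpha'-\alpha}$ in \eqref{eq:R}. By skew-symmetry the second index can be raised in the same way.

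(iii) By $\rB_{00}$, formula \eqref{eq:R} becomes
\begin{equation}\label{eq:00}
\sum_{j\geq1}f_jR_{j0}(s,u)=\sum_j\big(D^j_0(u)f\big)X_j(s).
\end{equation}
Let $f$ be one of the chosen coordinates. At $e$ the left-hand side is either $0$ or $R_{10}(s,u)$, which vanishes by $\rB_{01}$. So the numbers $a_j=(D^j_0(u)f)(e)$ satisfy $\sum_ja_jX_j(s)_e=0$ for every $s$. Replacing $s$ by $\tau^\alpha s$ gives $\sum_ja_jX_{\alpha+j}(s)_e=0$. By $\rA_k$ we have $X_k(s)g_k=\rho(s)g$ for all $g\in C^\infty(M)$, so $X_k(s)_e\neq0$ for some $s$. Now \eqref{eq:tri} shows that all $a_j$ vanish. Thus $D_0(u)$ kills the coordinates at $e$, and $\rA_0$ follows.

(iv) Only the components $d_\alpha=D^2_\alpha$ can be non-zero. At $e$ we have $D_0(u)(\tau^2)=2\eps D_0(u)\tau=0$, so \eqref{eq:00} with $f=\tau^2$ gives $R_{20}=0$. Hence
\[
f_1R_{10}(s,u)=(d_0(u)f)X_2(s).
\]
Locally choose $s$ and $g$ with $\rho(s)g\neq0$, and apply both sides to $g_2$. We obtain a function $\mu(u)$ of weight one such that, for all $f$ and $s$,
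\[
d_0(u)f=\mu(u)f_1,\qquad R_{10}(s,u)=\mu(u)X_2(s).
\]

Assume $\rA_1$. Computing from the definition of $R_{10}$, we get
\[
R_{10}(s,u)f_2=X_1(s)\big(\mu(u)f_1\big)=\big(X_1(s)\mu(u)\big)f_1+\mu(u)\rho(s)f.
\]
The left-hand side equals $\mu(u)\rho(s)f$. So the linear function $\mu(u)$ is killed by all vertical lifts. It therefore vanishes, and $\rA_0$ holds.

Assume $\rB_{11}$ instead. Then \eqref{eq:R} gives
\[
(d_1(s)f)X_2(u)=fR_{01}(u,s)-R_{01}(fu,s)=\big(\mu(fu)-f\mu(u)\big)X_2(s).
\]
Applying this to the functions $g_2$, we see that $(d_1(s)f)\rho(u)$ is a multiple of $\rho(s)$ at each point. Where $\rank\rho\geq2$ we can choose $u$ with $\rho(u)\notin\R\rho(s)$. Hence $d_1(s)f=0$ there. \qed

\medskip
{\bf Proof of Lemma~\ref{lem:zero}.} Over $V$ the bracket is $C^\infty(V)$-bilinear, and $\rA_\alpha$ says that $X_\alpha(s)$ kills all $f_j$.

(i) Locally every section is a finite sum of brackets. For $2\leq n\leq k$ we have
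\[
X_n([s,u])=[X_\alpha(s),X_{n-\alpha}(u)]
\]
with some $0<\alpha<n$. So all anchor relations follow from $\rA_0$ and $\rA_1$ by induction.

Next we show, by induction on $n$, that $r_\alpha:=R_{\alpha,n-\alpha}$ vanishes for $0<\alpha<n$. For $n=2,3$ there is only one such relation, and it is assumed. Let $n\geq4$, and let $\alpha,\beta,\gamma\geq1$ have sum $n$. The inductive hypothesis gives
\[
\big[X_\alpha(s),[X_\beta(u),X_\gamma(v)]\big]=X_n([s,[u,v]])+r_\alpha(s,[u,v]).
\]
Fix $s,u,v$. For $1\leq\alpha\leq n-2$ put
\[
F_1(\alpha)=r_\alpha(s,[u,v]),\qquad F_2(\alpha)=r_\alpha(u,[v,s]),\qquad F_3(\alpha)=r_\alpha(v,[s,u]).
\]
The Jacobi identities for vector fields and for $A$ yield
\begin{equation}\label{eq:bianchi}
F_1(\alpha)+F_2(\beta)+F_3(\gamma)=0\qquad(\alpha+\beta+\gamma=n).
\end{equation}
Comparing the triples $(\alpha+1,\beta,\gamma)$ and $(\alpha,\beta+1,\gamma)$, we get
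\[
F_1(\alpha+1)-F_1(\alpha)=F_2(\beta+1)-F_2(\beta)\qquad(\alpha,\beta\geq1,\ \alpha+\beta\leq n-2).
\]
The same holds for the other pairs of functions. Taking $\alpha=1$ or $\beta=1$, we see that all increments of $F_1,F_2,F_3$ are equal to one vector field $G$.

By assumption and skew-symmetry, $r_m=r_{n-m}=0$ for some $1\leq m\leq n/2$. As $m\leq n-2$, we get $F_i(\alpha)=(\alpha-m)G$, and \eqref{eq:bianchi} becomes $(n-3m)G=0$. If $n=3m$, then $m\geq2$, so $n-m=2m\leq n-2$ and $mG=F_1(2m)=0$. In all cases $G=0$. Since sections are sums of brackets, $r_\alpha=0$ for $\alpha\leq n-2$. Skew-symmetry gives $r_{n-1}=0$.

It remains to prove $\rB_{0n}$ for $n\geq2$. By $\rB_{01}$, $\rB_{1,n-1}$ and induction on $n$,
\begin{align*}
[X_0(s),X_n([u,v])]&=[X_1([s,u]),X_{n-1}(v)]+[X_1(u),X_{n-1}([s,v])]\\
&=X_n([s,[u,v]]).
\end{align*}

(ii) By $\rB_{0k}$, formula \eqref{eq:R} with $(\alpha,\beta)=(0,k)$ reduces to $(X_k(u)f_k)X_k(s)=0$. Put $s=u$ and apply this to $f_k$. We get $(X_k(u)f_k)^2=0$, which is $\rA_k$. This finishes the case $k=2$.

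Let $k\geq3$. By $\rB_{1,k-1}$, $\rA_1$ and $\rA_k$, the function $X_{k-1}(u)f_k$ is killed by every $X_1(s)$. It has weight one, so it vanishes. Now \eqref{eq:R} with $(\alpha,\beta)=(0,k-1)$ reduces to $(X_{k-1}(u)f_{k-1})X_{k-1}(s)=0$. As before, $X_{k-1}(u)f_{k-1}=0$. This proves $\rA_{k-1}$.

(iii) Let $\alpha\geq2$. Each relation used in the following computation is $\rB_{11}$ or has distinct indices:
\begin{align*}
[X_\alpha([s,u]),X_\alpha(v)]&=\big[[X_1(s),X_{\alpha-1}(u)],X_\alpha(v)\big]\\
&=[X_1(s),X_{2\alpha-1}([u,v])]-[X_{\alpha-1}(u),X_{\alpha+1}([s,v])]\\
&=X_{2\alpha}([[s,u],v]).
\end{align*}
So $R_{\alpha\alpha}$ vanishes whenever one of its arguments is a bracket. Since $\ab=1$, there is locally a section $s_0$ such that every section is the sum of a multiple $fs_0$ and finitely many brackets. By \eqref{eq:R} and the anchor relations,
\[
R_{\alpha\alpha}(fs_0,gs_0)=\sum_{i,j}f_ig_jR_{\alpha+i,\alpha+j}(s_0,s_0).
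\]
The terms with $i\neq j$ vanish by assumption, and those with $i=j$ vanish by skew-symmetry. \qed

\end{document}
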